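\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fn}{\mathfrak n}

\title{All homogeneous warped $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm S^3\times\mathbb R^2$ solutions\\ of eleven-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of eleven-dimensional supergravity with product metric $\mathrm{WAdS}_3\times\mathrm{WS}^3_+\times\mathrm{WS}^3_-\times\mathbb R^2$ and invariant four-form, for spacelike, timelike and lightlike warping. In the first two cases the three deformation parameters $\lambda,\omega_+,\omega_-$ are independent, so the two spheres need not be equally squashed. A spacelike solution exists precisely when $\lambda^{-2}-1$, $\omega_+^{-2}-1$ and $\omega_-^{-2}-1$ obey the triangle inequalities, and a supersymmetric one precisely when, in addition, the two largest of these numbers coincide. We count the Killing spinors of every spacelike and timelike solution and find new families with $\omega_+\neq\omega_-$ and $\mathfrak d(2,1;\alpha)$ supersymmetry. All these backgrounds are local duality rotations of the undeformed one. Lightlike warping does force $\omega_+=\omega_-$, and it admits a branch with eight supercharges besides the known one with four.
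\end{abstract}

\tableofcontents

\section{Introduction}

Warped $\mathrm{AdS}_3$ spaces keep an $\mathrm{SL}(2,\mathbb R)\times\mathrm U(1)$ subgroup of the anti-de Sitter isometries, and are among the simplest settings for holography without full conformal symmetry \cite{Anninos,Detournay}. In string theory they usually come with squashed three-spheres. Many examples are obtained by dualising along the Hopf fibres of $\mathrm{AdS}_3\times\mathrm S^3$, an idea that goes back to \cite{Duff} and was developed in \cite{Orlando,ElShowk,Hoare}. Type IIB solutions in which $\mathrm{AdS}_3$ and one sphere are deformed independently were given in \cite{Maurelli1,Maurelli2}.

Deformations of $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm S^3$ have also been studied in type IIB supergravity. The TsT families of \cite{Sfondrini} deform the spheres and preserve $\mathrm{AdS}_3$ together with one $\mathfrak d(2,1;\alpha)$ superalgebra. Elliptic and Yang--Baxter deformations of all three factors were recently constructed in \cite{Itsios,LeMeur}. These works give particular families rather than a classification. In eleven dimensions, the symmetric-space backgrounds have been classified \cite{Figueroa,Wulff}, but warped $\mathrm{AdS}_3$ is not a symmetric space.

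The closest work to ours is by Noris \cite{Noris}, who found supersymmetric eleven-dimensional solutions with metric
\begin{equation}\label{product}
\mathrm{WAdS}_3\times\mathrm{WS}^3_+\times\mathrm{WS}^3_-\times\mathbb R^2 .
\end{equation}
They have two deformation parameters, because the field equations, for the fluxes considered there, make the squashings $\omega_\pm$ of the two spheres equal. They preserve eight supercharges for spacelike or timelike warping and generically four for lightlike warping. Whether they can be generated by dualities was left open.

In this paper we find all solutions with metric \eqref{product} whose flux is invariant under the $\mathrm{SL}(2,\mathbb R)\times\mathrm{SU}(2)^2\times\mathbb R^5$ symmetry of the geometry. The metrics that occur are listed in Table~\ref{tab}. For spacelike and timelike warping the condition $\omega_+=\omega_-$ is not necessary, even with supersymmetry, and every solution is a duality rotation of the undeformed background. For lightlike warping the condition holds for every invariant flux, but there are further solutions, some with twice as much supersymmetry as the generic lightlike solution of \cite{Noris}. The method is to assemble the flux and the fibration data into three $4\times4$ matrices. The field equations then become quadratic matrix identities, which can be solved completely.

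Section~2 sets up the problem, section~3 presents the solutions and their properties, and section~4 concludes. Appendix~A contains our conventions. The spacelike and timelike field equations are solved in Appendix~B, and the Killing spinor equations in Appendix~C.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}\hline
Warping & A solution exists iff & A supersymmetric solution exists iff\\ \hline
spacelike & $\lambda^{-2}-1,\ \omega_+^{-2}-1,\ \omega_-^{-2}-1$ & $\omega_+=\omega_-\le\lambda\le1$ \cite{Noris}, or\\
& obey the triangle inequalities & $\lambda=\omega_\mp\le\omega_\pm\le1$\\ \hline
timelike & $\lambda\ge\max(\omega_+,\omega_-)$ and & $\omega_+=\omega_-\le\lambda$, $\lambda\ge1$ \cite{Noris}, or\\
& $|\omega_+^{-2}-\omega_-^{-2}|\le1-\lambda^{-2}$ & $\lambda=\omega_\mp\ge\omega_\pm\ge1$\\ \hline
lightlike & $\omega_+=\omega_-\le1$, $\alpha\ge0$ & the same conditions hold \cite{Noris}\\ \hline
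\end{tabular}
\caption{The metrics supported by an invariant flux. The radii always obey \eqref{radii}.}\label{tab}
\end{table}

\section{The undeformed solution and the general ansatz}

The background $\mathrm{AdS}_3\times\mathrm S^3_+\times\mathrm S^3_-\times\mathbb R^2$ has radii related by
\begin{equation}\label{radii}
\frac1{R_0^2}=\frac1{R_+^2}+\frac1{R_-^2}\,.
\end{equation}
It preserves sixteen supercharges, which generate two copies of $\mathfrak d(2,1;R_+^2/R_-^2)$. Each copy contains one $\mathfrak{sl}(2,\mathbb R)$ and one $\mathfrak{su}(2)$ from each sphere, under which its supercharges transform as $(\mathbf2,\mathbf2,\mathbf2)$ \cite{Boonstra,GMT}.

We write each curved factor as a fibration over a surface $\Sigma_i$, $i\in\{0,+,-\}$, and set $\sigma=+1$ for spacelike and $\sigma=-1$ for timelike warping:
\begin{align}
\dd s^2&=\sum_i\big[\dd s^2(\Sigma_i)+\eta_i(\theta^i)^2\big]+\dd z_1^2+\dd z_2^2\,,\qquad \eta_0=\sigma\,,\quad\eta_\pm=1\,,\label{metric}\\
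\dd s^2(\Sigma_0)&=\frac{R_0^2}{4}\,\frac{\dd\varrho^2-\sigma\,\dd t^2}{\varrho^2}\,,\qquad\theta^0=\frac{\lambda R_0}2\Big(\dd x+\frac{\dd t}\varrho\Big)\,,\nonumber\\
\dd s^2(\Sigma_\pm)&=\frac{R_\pm^2}4\big(\dd\psi_\pm^2+\sin^2\psi_\pm\,\dd\varphi_{1\pm}^2\big)\,,\qquad\theta^\pm=\frac{\omega_\pm R_\pm}2\big(\dd\varphi_{2\pm}-\cos\psi_\pm\,\dd\varphi_{1\pm}\big)\,.\nonumber
\end{align}
The parameters $\omega_0\equiv\lambda$ and $\omega_\pm$ are positive and normalised as in \cite{Noris}. The curvatures of the surfaces are $K_0=-4/R_0^2$ and $K_\pm=4/R_\pm^2$. Their area forms $w_i$ are oriented so that
\begin{equation}
\dd\theta^i=\kappa_iw_i\,,\qquad\kappa_i=2\omega_i/R_i\,,
\end{equation}
and have norms $s_i=|w_i|^2$, namely $s_0=-\sigma$ and $s_\pm=1$.

We call a solution \emph{invariant} if $G_4$ is preserved by $\mathrm{SL}(2,\mathbb R)\times\mathrm{SU}(2)^2$ and by the five translations along the fibres and $\mathbb R^2$. The isotropy group rotates or boosts the three surfaces independently. An invariant form is therefore a constant-coefficient polynomial in the $w_i$ and in the elements of
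\begin{equation}
V=\mathrm{span}(\theta^0,\theta^+,\theta^-,\dd z_1,\dd z_2)\,.
\end{equation}
We omit wedge symbols when no confusion can arise. The orientations are $\vol_V=\theta^0\theta^+\theta^-\dd z_1\dd z_2$ and $\vol_{11}=w_0w_+w_-\vol_V$. Killing spinors are counted on the universal cover.

\section{The deformed solutions}

\subsection{Spacelike and timelike cases}

The general solution is labelled by a number $r>0$, three signs $\chi_i$, and a real constant one-form
\begin{equation}
y=y_0\theta^0+y_+\theta^++y_-\theta^-+y_z\dd z_2\,.
\end{equation}
We write $q_0=y_0^2$ and $q_\pm=\sigma y_\pm^2$.

\begin{theorem}\label{th1}
Up to a rotation of $\mathbb R^2$, the invariant solutions with metric \eqref{metric} are exactly those with radii \eqref{radii} and flux
\begin{align}\label{flux}
G_4={}&\frac1r\,\dd z_1\wedge\sum_i\chi_i\big(\eta_i\theta^i-\sigma y_i\,y\big)\wedge\dd\theta^i-\frac1r\,\dd\,\iota_y\big(\theta^0\theta^+\theta^-\dd z_2\big)\nonumber\\
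&-\chi_0\kappa_0y_0\,w_+w_-+\sigma\chi_+\kappa_+y_+\,w_0w_-+\sigma\chi_-\kappa_-y_-\,w_0w_+\,,
\end{align}
where
\begin{equation}\label{constraints}
r^2+q_0+q_++q_-+\sigma y_z^2=1\,,\qquad\omega_i^2(1-q_i)=r^2\,,\qquad(\chi_i+\chi_j)\,y_iy_j=0\quad(i\ne j)\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
For $y=0$ the solution is undeformed and preserves sixteen supercharges. For $y\neq0$ it preserves exactly eight in the following two cases, and none otherwise:
\begin{itemize}
\item[(a)] $\chi_0=\chi_+=\chi_-$;
\item[(b)] $y\propto\theta^l$ for some $l$, and the other two signs are equal to $-\chi_l$.
\end{itemize}
In case (b) the factor $l$ is undeformed and the solution is isometric to one of type (a). In both cases the supercharges generate $\mathfrak d(2,1;R_+^2/R_-^2)$.
\end{theorem}

The proofs are in Appendices~B and~C. Up to the choice of orientation, the spacelike and timelike solutions of \cite{Noris} are those with equal signs and $y_\pm=0$, for which $r=\omega_+=\omega_-$.

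Keeping the signs equal to $+1$ and taking instead $y_0=y_-=0$ gives a new two-parameter family with eight supercharges. It has $\omega_-=\lambda$, an independent $\omega_+$, and
\begin{align}\label{new}
G_4={}&\frac1\lambda\,\dd z_1\wedge\Big(\sigma\,\theta^0\dd\theta^0+\frac{\lambda^2}{\omega_+^2}\,\theta^+\dd\theta^++\theta^-\dd\theta^--\sigma y_+y_z\,\dd z_2\,\dd\theta^+\Big)\nonumber\\
&+\frac{y_+}\lambda\,\dd\big(\theta^0\theta^-\dd z_2\big)+\frac{y_z}\lambda\,\dd\big(\theta^0\theta^+\theta^-\big)+\sigma\kappa_+y_+\,w_0w_-\,,\\
\sigma y_+^2={}&1-\lambda^2/\omega_+^2\,,\qquad\sigma y_z^2=\lambda^2(\omega_+^{-2}-1)\,.\nonumber
\end{align}
For instance, at $\omega_+=1$ one sphere is round while the other is deformed.

\paragraph{Parameter ranges.}
Two of the three signs must coincide, so \eqref{constraints} forces $y_l=0$, and hence $r=\omega_l$, for some $l$. Call the other two indices $j,k$ and set $x_i=\omega_i^{-2}-1$. The first two constraints become
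\begin{equation}\label{ranges}
q_i=r^2(x_l-x_i)\,,\qquad\sigma y_z^2=r^2(x_j+x_k-x_l)\,.
\end{equation}
Conversely, whenever \eqref{ranges} has a real solution $y$, the choice $\chi_j=-\chi_k$ satisfies the third constraint.

For $\sigma=1$, reality means $x_j,x_k\le x_l\le x_j+x_k$. These are the triangle inequalities, with $x_l$ the longest side. For $\sigma=-1$ and $l=\mp$, reality means $x_0\le x_\mp\le x_\pm$ and $x_\pm-x_\mp\le-x_0$. For $\sigma=-1$ and $l=0$, it means $x_0\le x_\pm$ and $x_++x_-\le x_0$, a region contained in the union of the previous two. Finally, by Theorem~\ref{th2}, a supersymmetric solution exists precisely when two of $y_0,y_+,y_-$ can be taken to vanish. This gives the first two rows of Table~\ref{tab}.

\paragraph{Charges.}
For $z_1\sim z_1+2\pi L_1$, integrating \eqref{flux} over $\mathrm S^3_\pm\times\mathrm S^1$ gives
\begin{equation}
|N_\pm|=\frac{1}{(2\pi\ell_p)^3}\Big|\int G_4\Big|=\frac{r\,R_\pm^2L_1}{\ell_p^3}\,.
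\end{equation}
The ratio $|N_+/N_-|=R_+^2/R_-^2$ is thus undeformed even when $\omega_+\neq\omega_-$.

\paragraph{Duality origin.}
The reduced field equations are invariant under $\mathrm{Spin}(5)\times\mathrm{Spin}(5)$ for $\sigma=1$ and under $\mathrm{Spin}(5,\mathbb C)$ for $\sigma=-1$. These are the subgroups of the $\mathrm{Spin}(5,5)$ duality group that fix the scalars in a spacelike or timelike reduction to six dimensions \cite{Tanii,HullJulia}. We show in Appendix~B.4 that they map every solution of Theorem~\ref{th1} to one with $y=0$. This answers the duality question of \cite{Noris} for spacelike and timelike warping. The statement is local, since the periods of the fibres need not be preserved.

\subsection{Lightlike case}

Let $m=2/R_0$, and let $A$ be a null Killing one-form of $\mathrm{AdS}_3$, oriented so that $\dd A=m\star_3A$. The warped metric and its Ricci tensor are
\begin{equation}\label{nullmetric}
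g_3=g_{\mathrm{AdS}}-\alpha A^2\,,\qquad\mathrm{Ric}=-\tfrac12m^2g_3+m^2\alpha A^2\,.
\end{equation}
In this subsection we abbreviate $(a,b,z,\zeta)=(\theta^+,\theta^-,\dd z_1,\dd z_2)$ and $h_\pm=2/R_\pm$. The orientation is $\vol_3\wedge\vol_8$, with $\vol_8=w_+w_-abz\zeta$.

\begin{theorem}\label{th3}
Up to a rotation of $\mathbb R^2$, the invariant lightlike solutions are exactly the following. The radii obey \eqref{radii}, $\omega_+=\omega_-=\omega\le1$, and, with $c=\pm\sqrt{1-\omega^2}$,
\begin{align}
G_4&=\chi_0\,\omega m\;z\wedge\vol_3+H+\dd(A\wedge Y)\,,\label{nullflux}\\
H&=h_+w_+(\chi_+za-c\,b\zeta)+h_-w_-(\chi_-zb+c\,a\zeta)-\chi_0mc\,w_+w_-\,.\nonumber
\end{align}
Here $Y=\beta_zY_z+\beta_+Y_++\beta_-Y_-$, with
\begin{gather}
Y_z=ab-\chi_0c\,z\zeta\,,\qquad Y_+=-b\zeta-\chi_+\Big(c\,za+\frac{\omega^2h_+}mw_-\Big)\,,\qquad Y_-=a\zeta-\chi_-\Big(c\,zb+\frac{\omega^2h_-}mw_+\Big)\,,\nonumber\\
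(\chi_0+\chi_\pm)\,c\,\beta_\pm=0\,,\qquad\alpha=\beta_z^2+\beta_+^2+\beta_-^2\,.\label{nullconstraints}
\end{gather}
\end{theorem}

\begin{proof}
The invariant forms on \eqref{nullmetric} are spanned by $1,A,\dd A,\vol_3$, and their Hodge duals do not depend on $\alpha$. The Bianchi identity therefore gives $G_4=G^{(0)}+\dd(A\wedge Y)$. Here $G^{(0)}$ is closed and invariant under all of $\mathrm{SO}(2,2)$, and $Y$ is an invariant two-form on the other eight directions.

Since $A$ is null, the terms without $A$ in the field equations say that $G^{(0)}$ supports the metric with $\alpha=0$. Theorem~\ref{th1} with $\sigma=\lambda=1$ then gives $y=c\,\theta^0$ and $r=\omega_+=\omega_-$, that is, the first two terms of \eqref{nullflux}. The remaining equations are the flux equation, the mixed Einstein equation for an internal direction $e$, and the $A^2$ part of the Einstein equation:
\begin{equation}\label{nulleq}
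H\wedge Y=m\star_8Y+\frac1m\,\dd\star_8\dd Y\,,\qquad\chi_0\omega m^2\langle z,\iota_eY\rangle=\langle\dd Y,\iota_eH\rangle\,,\qquad2m^2\alpha=m^2|Y|^2+|\dd Y|^2\,.
\end{equation}
Choose units with $m=1$, so that $h_+^2+h_-^2=1$. The eight components of $Y$ split into three blocks, which decouple in \eqref{nulleq}.

For $Y=f_1ab+f_2z\zeta$, the first equation reduces to $f_2=-\chi_0cf_1$, and the second follows. This is $Y_z$.

For $Y=f_1w_++f_2a\zeta+f_3zb$ we have $\dd Y=\omega(f_2h_+w_+\zeta-f_3h_-w_-z)$, and the first equation reads
\begin{gather*}
f_1=-h_-(\chi_-f_2+cf_3)\,,\qquad ch_-f_1-\chi_0cf_2=-(1-\omega^2h_-^2)f_3\,,\\
\chi_-h_-f_1-\chi_0cf_3=-(1-\omega^2h_+^2)f_2\,.
\end{gather*}
With $D=\chi_0+\chi_-h_-^2$, the last two relations become $h_+^2f_3=cDf_2$ and $cDf_3=c^2h_+^2f_2$. The Einstein equation along $b$ is $Df_3=ch_+^2f_2$. A nonzero solution exists if and only if $c=0$ or $D^2=h_+^4$, and the latter means $\chi_-=-\chi_0$. This gives $Y_-$.

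The third block follows by exchanging the spheres and sending $\zeta\to-\zeta$, and gives $Y_+$. Each of the three modes has $|Y|^2+|\dd Y|^2=2$, which fixes $\alpha$.
\end{proof}

\begin{theorem}\label{th4}
Let $\alpha>0$ and $\omega<1$. The solution \eqref{nullflux} preserves exactly eight supercharges, generating $\mathfrak d(2,1;R_+^2/R_-^2)$, if $\chi_0=\chi_+=\chi_-$. It preserves exactly four if $\chi_+=\chi_-=-\chi_0$, and none if $\chi_+\ne\chi_-$.
\end{theorem}

The proof is in Appendix~C.4. The lightlike solution of \cite{Noris} is the case $\chi_+=\chi_-=-\chi_0$ with $\beta_\pm=0$. It thus belongs to a family with two more flux parameters and the same amount of supersymmetry, and the same metric also supports a flux with eight supercharges. A similar sign-dependent choice between four and eight supercharges was found in type IIB in \cite{Maurelli1}, and a null type IIB deformation of $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm S^3\times\mathrm S^1$ with eight supercharges appears in \cite{LeMeur}.

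\section{Conclusion}

We have determined every invariant four-form that supports the product geometry \eqref{product}. Spacelike and timelike solutions fill three-dimensional regions of the space of deformation parameters. The supersymmetric ones lie on three two-dimensional branches, of which \cite{Noris} found one, and all are locally duality rotations of $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm S^3\times\mathbb R^2$. For this reason some of them may be dual to the type IIB backgrounds of \cite{Sfondrini,Itsios,LeMeur}; we have not worked out the dictionary.

The supersymmetry count is complete except for lightlike solutions with two round spheres, which Theorem~\ref{th3} classifies but Theorem~\ref{th4} does not cover. We have also not considered fluxes with less symmetry than the metric, nor constructed brane solutions with these near-horizon limits. The stability of the non-supersymmetric three-parameter families is another open question.

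\appendix

\section{Conventions}

We use mostly plus signature, $\xi\wedge\star\xi=|\xi|^2\vol$, and the equations
\begin{gather}
\dd G_4=0\,,\qquad\dd\star G_4+\tfrac12G_4\wedge G_4=0\,,\qquad R_{MN}=\tfrac12\langle\iota_MG_4,\iota_NG_4\rangle-\tfrac16g_{MN}|G_4|^2\,,\\
\nabla_M\epsilon+\tfrac1{12}\big(\Gamma_M\slashed G-3\slashed G_M\big)\epsilon=0\,,\label{KSE}
\end{gather}
where $G_M=\iota_MG_4$ and $\vol_{11}$ acts on spinors as $-1$ \cite{Pakis}. Reversing the orientation amounts to $G_4\to-G_4$.

The bilinear $\xi(\epsilon,\epsilon)^M=\bar\epsilon\Gamma^M\epsilon$ of a nonzero real Killing spinor is a nonzero causal Killing vector preserving $G_4$. If it is null, then $\slashed\xi\epsilon=0$. These bilinears and the spinorial Lie derivative define the Killing superalgebra \cite{Pakis,FMP}.

On $V$ we identify forms with $4\times4$ matrices through gamma matrices $\gamma^a$. Then $\vol_V$ is a scalar $\varsigma$ with $\varsigma^2=\sigma$. The Hodge dual on $V$ is $*k=\varsigma k$ for forms of degree one and four, and $*F=-\varsigma F$ for degree two and three. Also $\iota_k{*\xi}=*(\xi\wedge k)$. The reversal $\dagger$ is complex linear, fixes scalars and vectors, and changes the sign of bivectors. It is the adjoint with respect to a symplectic form $\Omega$ on $\mathbb C^4$, and $\mathrm{Spin}(5,\mathbb C)=\{U:UU^\dagger=1\}$.

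\section{Solution of the field equations}

\subsection{Matrix form}

Let $k_i=\eta_i\kappa_i\theta^i$, so that $\dd\xi=\sum_iw_i\wedge\iota_{k_i}\xi$ for constant $\xi\in\Lambda V$. Note that
\begin{equation}\label{omega}
k_i^2=\omega_i^2\,s_iK_i\,.
\end{equation}
By the Bianchi identity, a component of $G_4$ in $\Lambda^4V$ is annihilated by the three independent contractions $\iota_{k_i}$, so it vanishes. Hence, with $\{i,j,k\}=\{0,+,-\}$,
\begin{equation}\label{ansatz}
G_4=\sum_i\big(w_i\wedge F_i-\sigma s_it_i\,w_jw_k\big)\,,\qquad F_i\in\Lambda^2V\,,\quad t_i\in\mathbb R\,.
\end{equation}
Set $\tau_i=-\varsigma t_i$ and $[X]=\sum_is_iX_i$. The Bianchi identity and the flux equation are, for $i\ne j$,
\begin{equation}\label{maxwell}
\iota_{k_i}F_j+\iota_{k_j}F_i=0\,,\qquad F_i\wedge F_j+t_i{*k_j}+t_j{*k_i}=0\,,\qquad\big[*(F\wedge k)-\sigma tF\big]=0\,.
\end{equation}
The Ricci tensor is $\frac12[k_ak_b]$ on $V$ and $(K_i-\frac12s_ik_i^2)g$ on $\Sigma_i$, and $|G_4|^2=[|F|^2-\tau^2]$. The Einstein equation on $V$ has trace $[|F|^2-3k^2+5\tau^2]=0$, and is equivalent to
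\begin{equation}\label{einV}
\big[2k_ak_b-2F_{ac}F_b{}^c+(\tau^2-k^2+|F|^2)\eta_{ab}\big]=0\,.
\end{equation}
Now define
\begin{equation}
Q_i=\tau_i+k_i+F_i\,,\qquad\langle Q,\tilde Q\rangle=\tfrac14\mathrm{tr}\,Q\tilde Q^\dagger=\tau\tilde\tau+k\cdot\tilde k+\langle F,\tilde F\rangle\,,\qquad M_i=\langle Q_i,Q_i\rangle\,.
\end{equation}
Using the trace relation, the Einstein equation on $\Sigma_i$ becomes
\begin{equation}\label{einB}
K_i=\tfrac12s_iM_i-\tfrac18[M]\,.
\end{equation}
The mixed Einstein equations hold by symmetry. Clifford multiplication gives
\begin{equation}\label{QQ}
Q_iQ_j^\dagger+Q_jQ_i^\dagger=2\langle Q_i,Q_j\rangle+2(\tau_ik_j+\tau_jk_i-F_i\wedge F_j)-2(\iota_{k_i}F_j+\iota_{k_j}F_i)\,.
\end{equation}
The same formula holds for $Q_i^\dagger Q_j+Q_j^\dagger Q_i$ with the last sign reversed. For a vector $x$, the vector part of $QxQ^\dagger$ is the sum of two terms: the symmetric matrix in \eqref{einV} applied to $x$, and $2\iota_xB$, where $B$ is the bivector equal to the matrix $k\wedge F-\tau F$. Therefore \eqref{maxwell} and \eqref{einV} are equivalent to:
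\begin{itemize}
\item[(I)] $Q_iQ_j^\dagger+Q_jQ_i^\dagger$ and $Q_i^\dagger Q_j+Q_j^\dagger Q_i$ are scalars for $i\ne j$;
\item[(II)] $\sum_is_i\,Q_ixQ_i^\dagger$ is a scalar for every vector $x$.
\end{itemize}
These conditions and the $M_i$ are invariant under $Q_i\to UQ_iU'^\dagger$ with $U,U'\in\mathrm{Spin}(5,\mathbb C)$. In our geometry the $Q_i$ are linearly independent, because the $k_i$ are, and $K_i\neq0$.

\subsection{The general solution of the matrix equations}

\begin{lemma}
Conditions (I), (II) and \eqref{einB} hold if and only if there are complex unit vectors $n,n'$ and signs $\chi_i$ such that
\begin{equation}\label{lemma}
n'Q_i=Q_in=\chi_iQ_i\,,\qquad\langle Q_i,Q_j\rangle=0\quad(i\ne j)\,,\qquad M_i=2s_iK_i\,,\qquad[M]=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{lemma}. Then $Q_iQ_j^\dagger=0$ if $\chi_i\ne\chi_j$. If the signs agree, the self-adjoint matrix $Q_iQ_j^\dagger+Q_jQ_i^\dagger$ is supported on one eigenspace of $n'$, so it equals $2\langle Q_i,Q_j\rangle(1+\chi_in')$. The same holds in the opposite order with $n$, which gives (I). Also $Q_ixQ_i^\dagger=(n\cdot x)M_i(\chi_i+n')$, which gives (II). We prove the converse in three steps.

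\emph{Step 1: there are nonzero $n,n'$ with $n^2=n'^2$ and $n'Q_i=Q_in$ for all $i$.}
Write $Q_iQ_i^\dagger=M_i+n_i'$ and $Q_i^\dagger Q_i=M_i+n_i$. Taking traces of the squares gives $n_i^2=n_i'^2$. By \eqref{QQ},
\begin{equation}\label{reality}
n_i'=v_i+u_i\,,\qquad n_i=v_i-u_i\,,\qquad u_i\in V\,,\quad v_i\in\varsigma V\,.
\end{equation}
In either signature, $n_i$ and $n'_i$ therefore vanish together. Applying (I) twice gives $Q_jQ_i^\dagger Q_i=Q_iQ_i^\dagger Q_j$, that is, $n_i'Q_j=Q_jn_i$. This proves the claim if some $n_i\ne0$.

Otherwise $QQ^\dagger$ is a scalar on the whole span of the $Q_i$, and by \eqref{einB} it is not identically zero. After left multiplication by an element of $\mathrm{Spin}(5,\mathbb C)$, this span is generated by $1$ and two bivectors $B_1,B_2$ with $B_p\wedge B_q=0$ for all $p,q$. Such bivectors lie in $\Lambda^2$ of a three-dimensional subspace. Any nonzero vector orthogonal to that subspace commutes with all the $Q_i$, which proves the claim.

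By a left multiplication we now arrange $n'=n$. Taking $x=n$ in (II) gives $[M]=0$, and so $M_i=2s_iK_i\ne0$. Choose a nondegenerate three-dimensional subspace $W\perp n$, with unit volume element $\Pi$. Its even Clifford algebra $\mathbb H$ is the algebra of complex quaternions, on which $\dagger$ acts as conjugation. We write $|a|^2=a\bar a$. The element $\Pi$ commutes with $\mathbb H$ and anticommutes with $n$. The commutant of $n$ has dimension eight and equals $\mathbb H\oplus\mathbb Hn$. We shall use the isomorphism $\mathbb H\otimes\mathbb H\to\mathrm{End}\,\mathbb H$ that sends $a\otimes b$ to $h\mapsto ah\bar b$.

\emph{Step 2: $n$ is not null.}
Suppose $n^2=0$ and write $Q_i=a_i+b_in$, so that $M_i=|a_i|^2$. The vectors of $W$ are $h\Pi$ with $h$ imaginary, and for them (II) gives
\begin{equation}\label{nullcase}
[ah\bar a]=0\,,\qquad[bh\bar a-ah\bar b]=0\,.
\end{equation}
The first equation also holds for $h=1$, since $[M]=0$. Thus $[a\otimes a]=0$, which forces the three $a_i$ to be proportional. A further left multiplication gives $Q_i=c_i(1+e_in)$, with nonzero numbers $c_i$, quaternions $e_i$ and $[c^2]=0$. Condition (I) says $\mathrm{Re}\,e_i+\mathrm{Re}\,e_j=0$ for all three pairs, so the $e_i$ are imaginary. The second equation in \eqref{nullcase} then gives $[c^2e]=0$. Hence $\sum_is_ic_iQ_i=0$, contradicting independence.

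\emph{Step 3: each $Q_i$ is supported on one eigenspace of $n$.}
Normalise $n^2=1$ and write $Q_i=a_iP_++b_iP_-$, with $P_\pm=\frac12(1\pm n)$. The vectors orthogonal to $n$ are $(hP_+-\bar hP_-)\Pi$ with $h\in\mathbb H$. Conditions (I) and (II) give
\begin{equation}
\langle a_i,a_j\rangle=\langle b_i,b_j\rangle\quad(i\ne j)\,,\qquad[a\otimes b]=0\,,\qquad2M_i=|a_i|^2+|b_i|^2\,.
\end{equation}
By the middle equation, the dimensions of the spans of the $a_i$ and of the $b_i$ add up to at most three. Reversing $n$ if necessary, we may assume $b_i=\beta_ib$ with $b\ne0$. Then $[\beta a]=0$. If at most one $\beta_i$ is nonzero, every $Q_i$ has $a_i=0$ or $b_i=0$, and \eqref{lemma} follows.

Otherwise, pairing $[\beta a]=0$ with $a_j$ gives
\begin{equation*}
s_j\big(|a_j|^2-|b_j|^2\big)=-|b|^2[\beta^2]\qquad\text{whenever }\beta_j\ne0\,.
\end{equation*}
If exactly one $\beta_l$ vanishes, summing these relations gives $[M]=s_lM_l\ne0$, a contradiction. If none vanishes, it gives $0=2[M]=-|b|^2[\beta^2]$. But $[\beta Q]=[\beta^2]\,bP_-$ is nonzero by independence. So $|b|^2=0$, and then $|a_j|^2=0$ and $M_j=0$, again a contradiction.
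\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

Since $Q_0Q_0^\dagger=M_0(1+\chi_0n')$ and $Q_0^\dagger Q_0=M_0(1+\chi_0n)$, equation \eqref{reality} shows that
\begin{equation}
n'=v+u\,,\qquad n=v-u\,,\qquad v=\varsigma y\,,\qquad u,y\in V\,,\qquad u\cdot y=0\,,\qquad u^2+\sigma y^2=1\,.
\end{equation}
The sum and the difference of the equations $n'Q=\chi Q$ and $Qn=\chi Q$ imply, grade by grade,
\begin{equation}\label{grades}
\chi\tau=v\cdot k\,,\qquad\chi k=\tau v+\iota_uF\,,\qquad u\cdot k=0\,,\qquad u\wedge F=*(y\wedge k)\,.
\end{equation}
If $u=0$, then $y\ne0$ is parallel to all three $k_i$, which is impossible. So $u$ is nonzero and orthogonal to the $k_i$, and a rotation of $\mathbb R^2$ gives $u=r\,\dd z_1$ with $r>0$. Contracting the last equation with $u$, we obtain
\begin{equation}\label{Fsol}
t=-\chi\,y\cdot k\,,\qquad r^2F=\chi\,u\wedge\big(k-(v\cdot k)v\big)+*(u\wedge y\wedge k)\,.
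\end{equation}
The solutions of $n'Q=Qn=\chi Q$ are the linear maps between two two-dimensional eigenspaces, so they form a four-dimensional space. We have shown that $Q\mapsto k\in u^\perp$ is injective on this space, so it is bijective. Hence \eqref{Fsol} gives a solution for every $k\perp u$.

For two solutions with the same $\chi$, \eqref{Fsol} gives
\begin{equation}\label{inner}
\langle Q,\tilde Q\rangle=\frac2{r^2}\big(k\cdot\tilde k-(v\cdot k)(v\cdot\tilde k)\big)\,,
\end{equation}
and solutions with opposite signs are orthogonal. The $k_i$ are mutually orthogonal and $y\cdot k_i=\kappa_iy_i$. So $\langle Q_i,Q_j\rangle=0$ is the last constraint in \eqref{constraints}. Next, $M_i=2k_i^2(1-q_i)/r^2$, so by \eqref{omega} the equation $M_i=2s_iK_i$ is the second constraint. The first constraint is $u^2+\sigma y^2=1$, and $[M]=0$ is \eqref{radii}. Finally, inserting \eqref{Fsol} in \eqref{ansatz} and using $*(\dd z_1\wedge y\wedge k)=-\iota_k\iota_y(\theta^0\theta^+\theta^-\dd z_2)$ gives \eqref{flux}. \qed

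\subsection{Duality rotations}

The map $Q_i\to UQ_iU'^\dagger$ preserves the reality of $t_i,k_i,F_i$ in two cases: for $\sigma=1$ when $U,U'\in\mathrm{Spin}(5)$, and for $\sigma=-1$ when $U'$ is the conjugate of $U\in\mathrm{Spin}(5,\mathbb C)$ with respect to $\mathrm{Spin}(1,4)$. It rotates $n'$ by $U$ and $n$ by $U'$. For $\sigma=1$ these vectors are real, and for $\sigma=-1$ they obey $n=-\bar n'$. In both cases we can therefore reach $n'=-n=\dd z_1$, that is, $y=0$.

By \eqref{inner}, the $k_i$ with equal signs are then orthogonal. The stabiliser of $(n,n')$ acts on the two blocks $\chi=\pm1$ by independent rotations of $u^\perp$, so the remaining $k_i$ can be made orthogonal to them too. The result is the undeformed background.

\section{Killing spinors}

\subsection{Reduction of the equations}

Write $\Gamma^a=\rho\otimes\gamma^a$ on $V$, where $\rho$ is the chirality matrix of $\Sigma_0\times\Sigma_+\times\Sigma_-$. The matrices $J_i=\slashed w_i$ commute and obey $J_i^2=-s_i$ and $\rho=-\varsigma J_0J_+J_-$. Complex spinors split into eight \emph{sectors} $\mathbb C^4$, labelled by the eigenvalues $j_i$ of $J_i$. Define
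\begin{equation}
\cQ_i=\tau_i+k_i-\rho F_i\,,\qquad\cQ=\sum_iJ_i\cQ_i\,,\qquad\fn=v+\rho u\,.
\end{equation}
Thus $\cQ_i=Q_i^\dagger$ for $\rho=1$ and $\cQ_i=Q_i$ for $\rho=-1$. By the Lemma,
\begin{equation}\label{calQ}
\cQ_i\fn=\chi_i\cQ_i\,,\qquad\cQ_i^\dagger\cQ_i=M_i(1+\chi_i\fn)\,,\qquad\cQ_i^\dagger\cQ_j+\cQ_j^\dagger\cQ_i=0\quad(i\neq j)\,.
\end{equation}
Let $\partial_a$ be the five translations, and let $D_\mu$ be the horizontally lifted spin connection of the base. For $\mu$ along $\Sigma_i$ we have
\begin{equation*}
\nabla_a=\partial_a-\tfrac14\sum_lJ_lk_{la}\,,\qquad\nabla_\mu=D_\mu+\tfrac14\Gamma_\mu\rho J_ik_i\,,\qquad\slashed G=\sum_lJ_l(F_l+\rho\tau_l)\,.
\end{equation*}
With $T=\gamma^b\cQ\gamma_b=\sum_lJ_l(5\tau_l-3k_l-\rho F_l)$, equation \eqref{KSE} becomes
\begin{equation}\label{KSE2}
\partial_a\epsilon=\big(\tfrac18\cQ\gamma_a-\tfrac1{24}\gamma_aT\big)\epsilon\,,\qquad D_\mu\epsilon=-\Gamma_\mu\rho\big(\tfrac14J_i\cQ_i-\tfrac1{16}\cQ-\tfrac1{48}T\big)\epsilon\,.
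\end{equation}

We do not assume that Killing spinors are neutral under the translations. If any exist, there is a complex one with $\partial_a\epsilon=p_a\epsilon$, because the $\partial_a$ commute. The gamma trace of the first equation gives $T\epsilon=-12p\,\epsilon$, where $p=p_a\gamma^a$. That equation is then equivalent to $(\cQ-4p)\gamma_a\epsilon=0$ for all $a$. In a sector where $\epsilon\ne0$, the spinors $\gamma_a\epsilon$ span the $\Omega$-orthogonal hyperplane $\epsilon^\perp$, which contains $\epsilon$. So \eqref{KSE2} is equivalent to
\begin{equation}\label{KSE3}
(\cQ-4p)\big|_{\epsilon^\perp}=0\quad\text{in each such sector}\,,\qquad D_\mu\epsilon=-\tfrac14\Gamma_\mu\rho J_i\cQ_i\,\epsilon\,.
\end{equation}
Moving $\Gamma_\mu$ through $\cQ_l$ turns it into $\cQ_l^\dagger$. The integrability conditions between different surfaces therefore hold by the last equation in \eqref{calQ}. On $\Sigma_i$ we have $[D_\mu,D_\nu]=\frac12K_i\Gamma_{\mu\nu}-(w_i)_{\mu\nu}\,k_i\cdot p$, while \eqref{KSE3} gives $[D_\mu,D_\nu]\epsilon=\frac18s_i\Gamma_{\mu\nu}\cQ_i^\dagger\cQ_i\epsilon$. The remaining integrability condition is thus
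\begin{equation}\label{integr}
\tfrac18M_iJ_i(1-\chi_i\fn)\,\epsilon=(k_i\cdot p)\,\epsilon\,.
\end{equation}

\subsection{Necessary conditions}

Let $y\ne0$, and consider a nonzero component of $\epsilon$ in one sector. By \eqref{integr} it is an eigenvector of $\fn$. Reversing $u$, $v$ and all the $\chi_i$ leaves the $Q_i$ unchanged, so we may take the eigenvalue to be $+1$. Then $\epsilon^\perp$ contains the eigenspace $\fn=-1$. With $I=\{i:\chi_i=-1\}$, equation \eqref{KSE3} gives
\begin{equation}\label{QI}
\sum_{i\in I}j_i\cQ_i=2p\,(1-\fn)\,.
\end{equation}
If $I$ is empty, then $p=0$ and we are in case (a).

Otherwise set $k_I=\sum_{i\in I}j_ik_i\ne0$, and define $F_I$ similarly. Equation \eqref{QI} gives $2p=k_I$ and $F_I=k_I\wedge(u+\rho v)$. Compare this with \eqref{Fsol} for $\chi=-1$. The terms along $u$, and the contraction of the other terms with $k_I$, give respectively
\begin{equation}
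v^2k_I=(v\cdot k_I)\,v\,,\qquad k_I^2\,v=(v\cdot k_I)\,k_I\,.
\end{equation}
By \eqref{constraints}, at most one $y_i$ with $i\in I$ is nonzero.

If $v\cdot k_I\ne0$, then $k_I$ is parallel to $v$. Since $k_I$ has a component along every $k_i$ with $i\in I$, we get $I=\{l\}$ and $y\propto\theta^l$. This is case (b).

If $v\cdot k_I=0$, then $y_i=0$ for all $i\in I$, and $v^2=k_I^2=0$. Hence $r=1$ and $0=k_I^2=-\frac12\sum_{i\in I}s_iM_i$. As $[M]=0$ and no $M_i$ vanishes, $I$ must contain all three indices. Then $y=y_z\dd z_2\neq0$, which contradicts $v^2=0$.

In case (b), \eqref{constraints} gives $\omega_l=1$, and the flux depends on the factor $l$ only through its volume form. An orientation-reversing isometry of that factor, combined with $z_2\to-z_2$, reverses $\chi_l$ and $y_l$ in \eqref{flux}. This maps case (b) to case (a).

\subsection{Existence and counting}

Take all $\chi_i=1$ and $y\neq0$. The previous subsection shows that $p=0$ is the only joint eigenvalue of the translations.

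In each sector, $\cQ$ vanishes on the eigenspace $\fn=-1$ and restricts to a nonzero $2\times2$ matrix on the eigenspace $\fn=1$. This matrix has rank one, because $\cQ^\dagger\cQ=-[M](1+\fn)=0$. The conditions
\begin{equation}\label{bundle}
\fn\epsilon=\epsilon\,,\qquad\cQ\epsilon=0
\end{equation}
therefore define a bundle of rank eight. Its elements are exactly the solutions of the algebraic part of \eqref{KSE3} and of \eqref{integr} with $p=0$.

The connection in \eqref{KSE3} preserves this bundle. Indeed, $\epsilon'=\Gamma_\mu\rho J_i\cQ_i\epsilon$ has $\fn\epsilon'=\epsilon'$ by \eqref{lemma}, and \eqref{calQ} gives
\begin{equation*}
\cQ\epsilon'=\Gamma_\mu\rho J_i\Big(\sum_{l\ne i}J_l\cQ_l^\dagger-J_i\cQ_i^\dagger\Big)\cQ_i\epsilon=-\Gamma_\mu\rho J_i\cQ_i^\dagger\,\cQ\epsilon=0\,.
\end{equation*}
The connection is flat on the bundle by \eqref{integr}. There are thus exactly eight translation-invariant Killing spinors.

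Any further Killing spinor would make some translation $P$ act as a nonzero nilpotent operator. There would be a real $\epsilon$ with $P\epsilon\ne0$ and $P^2\epsilon=0$. Its bilinear $\xi$ would obey $\mathrm{ad}_P^2\xi=2\xi(P\epsilon,P\epsilon)\ne0$ and $\mathrm{ad}_P^3\xi=0$. However, the curved factors have irreducible holonomy, so the isometry algebra is the direct sum of those of the four factors. On it, $\mathrm{ad}_P$ is semisimple for a fibre translation and squares to zero for a flat one. This is a contradiction, so the count is exactly eight.

To identify the superalgebra, apply the rotation of Appendix~B.4, acting on spinors with $U$ for $\rho=1$ and with $U'$ for $\rho=-1$. It maps \eqref{KSE3} with $p=0$ to the same equations in the undeformed background. It commutes with the base isometries. It also preserves the base components of the bilinears, since these pair spinors of equal $\rho$ through $\Omega$. In the undeformed background, the eight neutral spinors generate one copy of $\mathfrak d(2,1;R_+^2/R_-^2)$.

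It follows that our supercharges transform as $(\mathbf2,\mathbf2,\mathbf2)$. The symmetric square of this representation has no singlet, so the translations do not occur in their brackets. The brackets lie in $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{su}(2)^{\oplus2}$ and are determined by their base components, so they coincide with the undeformed ones. This completes the proof of Theorem~\ref{th2}. \qed

\subsection{Lightlike solutions}

We use the familiar fact that Killing spinors persist in limits \cite{Blau}. They are parallel sections of a connection, so if a convergent sequence of backgrounds has $N$ of them, a subsequence of these $N$-dimensional spaces converges to a space of Killing spinors of the limit.

\emph{Upper bounds.}
A boost in the broken $\mathrm{SL}(2,\mathbb R)$ rescales $A$, and sending $A\to0$ gives the $\mathrm{AdS}_3$ solution $G^{(0)}$, with $y=c\,\theta^0\ne0$. By Theorem~\ref{th2}, this has no Killing spinors if $\chi_+\ne\chi_-$ and eight otherwise.

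If $\chi_+=\chi_-=-\chi_0$, then $G^{(0)}$ is of type (b), and its eight supercharges generate the $\mathfrak{sl}(2,\mathbb R)$ that the warping breaks. They form two real irreducible four-dimensional representations of $\mathfrak{su}(2)^{\oplus2}$. The limiting space of Killing spinors is invariant under $\mathfrak{su}(2)^{\oplus2}$, and its bilinears are isometries of the warped metric. It cannot be the whole space, so its dimension is at most four.

\emph{Eight supercharges.}
For equal signs, \eqref{nullconstraints} leaves only $\beta_z$. Consider the spacelike solutions with equal signs, $r=\omega$, $y_\pm=0$, $y_z=\delta$ and $y_0\to c$. They have $\lambda^2=\omega^2/(\omega^2+\delta^2)$ and three-dimensional metric $g_{\mathrm{AdS}}-(1-\lambda^2)\vartheta^2$, where $\vartheta=\theta^0/\lambda$ is a unit left-invariant form. Choose $\vartheta=(\omega\beta_z/\delta)A+O(\delta)$. As $\delta\to0$, the metric and the flux \eqref{flux} converge to \eqref{nullmetric} and \eqref{nullflux}. The eight supercharges persist. Their brackets, fixed up to a normalisation that cannot vanish, persist as well.

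\emph{Four supercharges.}
After possibly reversing both $z_1$ and $z_2$, take $\chi_\pm=1$ and $\chi_0=-1$. From now on $a,b,z,\zeta$ denote the corresponding eleven-dimensional gamma matrices, and $\cV$ is the matrix of $\vol_3$. Then $\cV J_+J_-=-abz\zeta$.

By Appendix~C.2 with $I=\{0\}$, the Killing spinors of $G^{(0)}$ obey $\fn\epsilon=\epsilon$ and $(\cQ-2J_0k_0)\epsilon=0$. Since $k_\pm$ is orthogonal to $u$ and $v$, we have $Q_\pm=(1+n')k_\pm(1+n)/2r^2$, and hence $\cQ_\pm\epsilon=2\rho\,k_\pm u\,\epsilon/r^2$. Also $\cQ_0\epsilon=0$. The two conditions become
\begin{equation}\label{proj}
(\omega z+c\,abz\zeta)\,\epsilon=\epsilon\,,\qquad m\cV\epsilon=(h_+J_+a+h_-J_-b)\,z\,\epsilon\,.
\end{equation}
The first is equivalent to $z\epsilon=(\omega+c\,ab\zeta)\epsilon$.

Four of these spinors are annihilated by the null generator dual to $A$. Their bilinears are proportional to $A$, so they obey $\slashed A\epsilon=0$. In the frame $e^M-\frac12\alpha A^MA$, every $\alpha$-dependent term of \eqref{KSE} contains a factor $\slashed A$, because $\dd A$ acts as $m\slashed A\cV$. Such terms annihilate $\epsilon$. The same is true of all terms coming from $\dd(A\wedge Y)$, except for one contribution to $\slashed G_\mu\epsilon$ along $\mathrm{AdS}_3$, namely $-A_\mu E\epsilon$, where $E$ is the matrix of $m\cV Y+\dd Y$.

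It remains to check that $E\epsilon=0$. Using the second condition in \eqref{proj} and $\cV J_+=abz\zeta J_-$, we find
\begin{align*}
Y_z:\quad E\epsilon&=\big[h_+J_+(-bz+c\,\zeta a+\omega b)+h_-J_-(az+c\,\zeta b-\omega a)\big]\epsilon\,,\\
Y_-:\quad E\epsilon&=\big[h_+J_+(-\zeta z+c\,ab+\omega\zeta)+c\,h_-J_-(c\,abz\zeta+\omega z-1)\big]\epsilon\,.
\end{align*}
Each of the four round brackets annihilates $\epsilon$ by the first condition in \eqref{proj}. The mode $Y_+$ follows by exchanging the spheres. The four spinors therefore survive for all $\beta_z,\beta_\pm$, which proves Theorem~\ref{th4}. \qed

\begin{thebibliography}{99}
\bibitem{Anninos} D.~Anninos, W.~Li, M.~Padi, W.~Song and A.~Strominger, \emph{Warped AdS$_3$ black holes}, arXiv:0807.3040.
\bibitem{Detournay} S.~Detournay, T.~Hartman and D.~M.~Hofman, \emph{Warped conformal field theory}, arXiv:1210.0539.
\bibitem{Duff} M.~J.~Duff, H.~L\"u and C.~N.~Pope, \emph{AdS$_3\times S^3$ (un)twisted and squashed, and an $O(2,2;\mathbb Z)$ multiplet of dyonic strings}, hep-th/9807173.
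\bibitem{Orlando} D.~Orlando and L.~I.~Uruchurtu, \emph{Warped anti-de Sitter spaces from brane intersections in type II string theory}, arXiv:1003.0712.
\bibitem{ElShowk} S.~El-Showk and M.~Guica, \emph{Kerr/CFT, dipole theories and nonrelativistic CFTs}, arXiv:1108.6091.
\bibitem{Hoare} B.~Hoare, F.~K.~Seibold and A.~A.~Tseytlin, \emph{Integrable supersymmetric deformations of AdS$_3\times S^3\times T^4$}, arXiv:2206.12347.
\bibitem{Maurelli1} S.~Maurelli, R.~Noris, M.~Oyarzo and M.~Trigiante, \emph{Warped-AdS$_3$ near-horizon geometries from TsT transformations}, arXiv:2512.01770.
\bibitem{Maurelli2} S.~Maurelli, R.~Noris, M.~Oyarzo and M.~Trigiante, \emph{Deforming AdS$_3\times S^3\times T^4$ in type IIB supergravity}, arXiv:2604.26854.
\bibitem{Sfondrini} F.~K.~Seibold and A.~Sfondrini, \emph{Interpolating families of integrable AdS$_3$ backgrounds}, arXiv:2502.07103.
\bibitem{Itsios} G.~Itsios, \emph{Elliptic deformations of the AdS$_3\times S^3_+\times S^3_-\times S^1$ geometry}, arXiv:2612.04506.
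\bibitem{LeMeur} I.~Le~Meur and F.~K.~Seibold, \emph{Yang--Baxter and elliptic deformations of the AdS$_3\times S^3\times S^3\times S^1$ superstring}, arXiv:2612.07919.
\bibitem{Figueroa} J.~Figueroa-O'Farrill, \emph{Symmetric M-theory backgrounds}, arXiv:1112.4967.
\bibitem{Wulff} L.~Wulff, \emph{All symmetric space solutions of eleven-dimensional supergravity}, arXiv:1611.06139.
\bibitem{Noris} R.~Noris, \emph{Supersymmetric warped AdS$_3$ solutions in eleven-dimensional supergravity}, arXiv:2611.21727.
\bibitem{Boonstra} H.~J.~Boonstra, B.~Peeters and K.~Skenderis, \emph{Brane intersections, anti-de Sitter spacetimes and dual superconformal theories}, hep-th/9803231.
\bibitem{GMT} J.~P.~Gauntlett, R.~C.~Myers and P.~K.~Townsend, \emph{Supersymmetry of rotating branes}, hep-th/9809065.
\bibitem{Tanii} Y.~Tanii, \emph{$N=8$ supergravity in six dimensions}, Phys.\ Lett.\ B \textbf{145} (1984) 197.
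\bibitem{HullJulia} C.~M.~Hull and B.~Julia, \emph{Duality and moduli spaces for time-like reductions}, hep-th/9803239.
\bibitem{Pakis} J.~P.~Gauntlett and S.~Pakis, \emph{The geometry of $D=11$ Killing spinors}, hep-th/0212008.
\bibitem{FMP} J.~Figueroa-O'Farrill, P.~Meessen and S.~Philip, \emph{Supersymmetry and homogeneity of M-theory backgrounds}, hep-th/0409170.
\bibitem{Blau} M.~Blau, J.~Figueroa-O'Farrill and G.~Papadopoulos, \emph{Penrose limits, supergravity and brane dynamics}, hep-th/0202111.
\end{thebibliography}

\end{document}
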